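\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}

\title{Well-quasi-ordering, Twin-width and\\ Tractability of FO Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary graph class is well-quasi-ordered (wqo) if it has no infinite antichain under induced subgraphs.
This property does not bound clique-width [Lozin et al., JCTB 2018], and it has been unclear how much structure it does force.
We settle two questions on this subject.
First, we prove that every hereditary wqo class is monadically dependent, as conjectured by Dumas and Lopez [2026].
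Hence FO model checking is fixed-parameter tractable on every such class.
Second, for any function $\omega$ tending to infinity, we construct a hereditary wqo class with at least $n^{n/\omega(n)}$ non-isomorphic $n$-vertex graphs for all large~$n$.
This answers in the negative a question of Pouzet [2006], whether wqo forces at most exponential growth, and it shows that wqo does not imply bounded twin-width.
Both results exploit obstructions that survive bounded perturbations, an idea which Hlin\v en\'y and Pokr\'yvka [2022] applied to circle and interval graphs.
\end{abstract}

\section{Introduction}

Well-quasi-ordering is one of the oldest ways of saying that a class of graphs is tame.
A hereditary class is \emph{well-quasi-ordered} (wqo) if in every infinite sequence of its members, some graph is an induced subgraph of a later one.
The definition mentions no decomposition, and it is natural to ask which structural and algorithmic properties follow from it.

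Daligault, Rao and Thomass\'e~\cite{DRT} asked whether hereditary wqo classes have bounded clique-width.
Lozin, Razgon and Zamaraev~\cite{LRZ} showed that they need not.
Two weaker measures of tameness then suggest themselves: \emph{twin-width}~\cite{tww1}, and the still more general \emph{monadic dependence}.
In short, a class is monadically dependent if no fixed first-order (FO) formula encodes all graphs in vertex-colored members of the class.
Dreier, M\"ahlmann and Toru\'nczyk have recently proved that FO model checking is fixed-parameter tractable (FPT) on all such classes~\cite{DMT26}, having shown earlier that it is hard on all other hereditary classes~\cite{DMT24}.
Dumas and Lopez~\cite[Conjecture~44]{DL} conjectured that every hereditary wqo class is monadically dependent.

An older question concerns counting.
The \emph{profile} of a class is the number of its $n$-vertex members up to isomorphism.
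Pouzet~\cite{Pouzet} asked whether the profile must be bounded by an exponential function when the finite substructures of a relational structure form a wqo class.
Classes of bounded twin-width have such a bound~\cite{twwperm}.
So, for graphs, the answer would be positive if wqo implied bounded twin-width.

We prove the conjecture of Dumas and Lopez, and we answer Pouzet's question in the negative, already for graphs.
Thus wqo guarantees tractable FO model checking, but it does not guarantee bounded twin-width.

Our starting point is the work of Hlin\v en\'y and Pokr\'yvka~\cite{HP} on circle and interval graphs.
They found explicit obstructions to bounded twin-width, built from permutations, and showed that these survive \emph{bounded perturbations}, that is, complementations on a bounded number of vertex sets.
To do so, they replace a permutation by a lexicographic power of it, and find inside the power a copy of the permutation on which the perturbation acts uniformly.
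We apply this device to an unknown embedding between two perturbed graphs, and so obtain antichains.
In our counterexample, in turn, subdivided bicliques are hidden under perturbations.
These are rich enough to destroy all infinite antichains, yet the bicliques survive well enough to be counted.

\subsection{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:prel}, we fix the terminology and state the published results that we use.
\item In Section~\ref{sec:tools}, we show how to recognize permutations and cycles in perturbed graphs.
\item In Section~\ref{sec:dep}, we prove the positive results. Let $\C$ be any hereditary wqo class.
 \begin{itemize}
 \item (Theorem~\ref{thm:dep}) The class $\C$ is monadically dependent.
 \item (Corollary~\ref{cor:dep}) FO model checking on $\C$ is in FPT, and $\C$ has at most $2^{n^{1+o(1)}}$ graphs on $n$ vertices.
 \end{itemize}
\item In Section~\ref{sec:example}, we construct a hereditary wqo class $\W$ for any given $\omega(n)\to\infty$.
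 \begin{itemize}
 \item (Theorem~\ref{thm:example}) The profile of $\W$ is at least $n^{n/\omega(n)}$ for large $n$, and $\W$ is a minimal hereditary class of unbounded twin-width.
 \end{itemize}
\item In Section~\ref{sec:concl}, we list the questions that remain open.
\end{itemize}

The closest predecessors of Theorem~\ref{thm:dep} assume that the class remains wqo when its vertices are labelled.
Braunfeld and Laskowski~\cite{BL} derive monadic dependence of finitely homogeneous structures from wqo with four labels.
A preprint of Duron, M\"ahlmann and Toru\'nczyk~\cite{DuMT}, which we cite from memory and do not use, derives monadic dependence and then bounded clique-width from wqo with two labels.
Labels force an embedding to respect the layers of an obstruction, and our task in Section~\ref{sec:tools} is to manage without them.
The class $\W$ modifies the \emph{power graphs} of~\cite{LRZ}, and the division of its wqo proof into long and short runs comes from that paper.
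Our addition is a large finite alphabet at every level of the construction, where the power graphs have a single letter.

\section{Preliminaries and formal definitions}\label{sec:prel}

Graphs are simple, and finite unless stated otherwise. We write $[n]=\{1,\dots,n\}$.
An \emph{embedding} of one graph in another is an injective map preserving adjacency and non-adjacency.
A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs.
The \emph{speed} of a class is the number of its graphs with vertex set $[n]$. The profile is at least the speed divided by~$n!$.

A \emph{module} is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or to none of $M$.
A graph is \emph{prime} if every module other than the whole vertex set has at most one vertex.
The complement of a prime graph is prime.

\subsection{Well-quasi-orders, permutations and perturbations}

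A quasi-order is wqo if every infinite sequence $q_1,q_2,\dots$ has $q_i\le q_j$ for some $i<j$.
Graphs are compared by embeddability.
An \emph{antichain} is a set of pairwise incomparable elements; a wqo has no infinite one.

\begin{theorem}[see Higman~\cite{Higman}]\label{thm:higman}
a) A finite product of wqos, ordered coordinatewise, is wqo.
\\b) The finite sequences over a wqo are wqo, where a sequence is below another if it is termwise below a subsequence of the other.
\end{theorem}

A \emph{permutation} is a finite set $Y$ with two linear orders $\le_1$ and $\le_2$.
Its \emph{graph} $G(Y)$ joins two distinct elements if the orders disagree on them.
Exchanging the orders preserves $G(Y)$, and reversing one of them complements it.
The \emph{lexicographic power} $Y^s$ is the set of $s$-tuples over $Y$, with the lexicographic extensions of $\le_1$ and~$\le_2$.

We describe perturbations by matrices.
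Let the vertices of a graph $X$ be colored by $c:V(X)\to K$, and let $F$ be a symmetric $0/1$ matrix indexed by $K$.
The graph $X\oplus F$ arises from $X$ by switching the adjacency of every two distinct vertices $u,v$ with $F(c(u),c(v))=1$.
For bounded $|K|$, these are the bounded perturbations of~\cite{HP}, up to a change of the bound.

\subsection{Twin-width}

A \emph{contraction sequence} of a graph is a sequence of vertex partitions, from singletons to a single part, in which each step merges two parts.
Two distinct parts are \emph{mixed} if there is both an edge and a non-edge between them.
The \emph{twin-width} is the least $d$ such that, throughout some contraction sequence, every part is mixed with at most $d$ others.

\begin{theorem}[Bonnet et al.~\cite{tww1,tww2}]\label{thm:tww}
a) Every FO transduction of the class of forests has bounded twin-width.
\\b) A class of bounded twin-width has speed at most $n!\,c^n$ for some constant $c$.
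\end{theorem}

\subsection{FO logic and transductions}

An \emph{FO transduction} colors the vertices of a graph arbitrarily with a fixed number of colors, redefines adjacency by a fixed FO formula, and takes an induced subgraph.
A class is \emph{monadically dependent} if no transduction produces all graphs from it.

For $r\ge1$, an \emph{$r$-crossing of order $n$} has vertices $a_i$, $b_j$ and $v^1_{ij},\dots,v^r_{ij}$, where $i,j\in[n]$.
The vertices $a_i$ form layer $0$, the vertices $v^l_{ij}$ form layer $l$, and the vertices $b_j$ form layer $r+1$.
Each sequence $v^1_{ij},\dots,v^r_{ij}$ is a path. The remaining edges depend on the kind of the crossing.
\begin{itemize}
\item A \emph{star} crossing has the edges $a_iv^1_{ij}$ and $b_jv^r_{ij}$.
\item A \emph{clique} crossing arises from the star crossing by making the neighborhood of each $a_i$ and of each $b_j$ a clique.
\item A \emph{half-graph} crossing has the edges $a_iv^1_{i'j}$ for $i\le i'$, and $b_jv^r_{ij'}$ for $j\le j'$.
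\end{itemize}
A \emph{flipped} crossing is a graph $X\oplus F$, where $X$ is a crossing colored by its layers.
The \emph{comparability grid} of order $n$ has vertex set $[n]^2$, and joins two distinct pairs if they are comparable coordinatewise.

\begin{theorem}[Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT24}]\label{thm:patterns}
A class is monadically dependent if and only if for every $r\ge 1$ there is $n$ such that none of the following embeds in a member of the class:
a flipped star, clique or half-graph $r$-crossing of order $n$, or the comparability grid of order $n$.
\end{theorem}

\section{Obstructions that survive perturbations}\label{sec:tools}

We begin with two properties of lexicographic powers.
The first one is the lemma behind the perturbation results of~\cite{HP}, and the second one is a standard fact about substitution.
We include both proofs.

\begin{lemma}\label{lem:lex}
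Let $Y$ be a permutation.
\\a) Every coloring of $Y^s$ with at most $s$ colors has a monochromatic subset that is isomorphic to $Y$ as a permutation.
\\b) If a prime graph with at least two vertices embeds in $G(Y^s)$, then it embeds in $G(Y)$.
\end{lemma}
\begin{proof}
a) We use induction on $s$; the case $s=1$ is trivial.
Let $s>1$, and consider the sets $\{y\}\times Y^{s-1}$ for $y\in Y$.
If each of them has an element of the first color, then one such element from each gives a copy of $Y$.
Otherwise, one of these sets is a copy of $Y^{s-1}$ using at most $s-1$ colors.

b) Let $Z\subseteq Y^s$ induce the prime graph, and let $t$ be the first coordinate that is not constant on $Z$.
Two elements of $Z$ that differ in coordinate $t$ are adjacent exactly when their $t$-th coordinates are adjacent in $G(Y)$.
Hence the elements with a given $t$-th coordinate form a module of the induced graph, and this module is not all of $Z$.
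By primality, the projection to coordinate $t$ is injective on $Z$, and so it is an embedding.
\end{proof}

We also need an antichain of prime permutation graphs.
For $n\ge7$, let $D_n$ be the tree obtained from a path $x_1\dots x_n$ by attaching one new leaf to $x_3$ and one to $x_{n-2}$.

\begin{lemma}\label{lem:trees}
Each $D_n$ is prime and is the graph of a permutation $Y_n$.
If $n\ne m$, then neither $D_n$ nor its complement embeds in $D_m$.
\end{lemma}
\begin{proof}
Suppose that $M\neq V(D_n)$ is a module with $|M|\ge2$.
By connectivity, some vertex $w\notin M$ is adjacent to all of $M$.
As there are no cycles of length $3$ or $4$, all vertices of $M$ are leaves attached to $w$.
But no two leaves of $D_n$ share a neighbor. So $D_n$ is prime.

Put $\varepsilon_i=\frac34(-1)^i$.
Represent $x_i$ by the point $(i+\varepsilon_i,\,i-\varepsilon_i)$, and a new leaf at $x_i$ by $(i-\varepsilon_i,\,i+\varepsilon_i)$.
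No two points agree in a coordinate, so the coordinates define two linear orders.
These disagree on two points exactly when the points lie on opposite sides of the diagonal and their indices differ by less than $3/2$.
Such pairs are precisely the edges of $D_n$.

An embedding of $D_n$ in $D_m$ maps the two vertices of degree $3$ to the two vertices of degree $3$, and the path between them to the path between their images.
Hence $n=m$.
The complement of $D_n$ contains a triangle, so it embeds in no tree.
\end{proof}

Next we encode a permutation in a flipped half-graph crossing.
The encoding is a subdivided form of the graphs that \emph{expose} a permutation in~\cite{HP}.

\begin{definition}\label{def:H}
Fix $r\ge1$ and a symmetric $0/1$ matrix $F$ indexed by $\{0,\dots,r+1\}$.
For a permutation $Z$, take the graph on $\{0,\dots,r+1\}\times Z$ with the edges
\begin{itemize}
\item $(0,y)(1,z)$ for $y\le_1 z$, and $(r+1,y)(r,z)$ for $y\le_2z$,
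\item $(l,z)(l+1,z)$ for $1\le l<r$ and $z\in Z$.
\end{itemize}
Color it by the first coordinate, called the \emph{layer}, and perturb it by $F$. We denote the result by $H(Z)$.
\end{definition}

The graph $H(Z)$ embeds in the half-graph $r$-crossing of order $|Z|$ flipped by $F$.
Indeed, if $z$ has rank $i$ in $\le_1$ and rank $j$ in $\le_2$, we map $(0,z),\dots,(r+1,z)$ to $a_i,v^1_{ij},\dots,v^r_{ij},b_j$.

\begin{lemma}\label{lem:expose}
Let $s=(r+2)^{r+2}$, and let $Y$ be a permutation whose graph is neither complete nor edgeless.
If $H(Y^s)$ embeds in $H(Z)$, then $G(Y)$ or its complement embeds in $G(Z)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the embedding.
Color each $y\in Y^s$ by the list of the layers containing $\varphi(0,y),\dots,\varphi(r+1,y)$.
There are at most $s$ colors, so Lemma~\ref{lem:lex}(a) gives a monochromatic copy of $Y$.
Restricting $\varphi$ to it, we get an embedding of $H(Y)$ in $H(Z)$ of the form
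\[
(l,y)\mapsto(\lambda(l),f_l(y)),
\]
where each $f_l:Y\to Z$ is injective. Note that $|Y|\ge3$.

We classify pairs of layers by the adjacency matrix between them.
\begin{itemize}
\item The \emph{order pairs} are $\{0,1\}$ and $\{r,r+1\}$, and they belong to $\le_1$ and $\le_2$, respectively.
For either layer of such a pair, the neighborhoods of its vertices in the other layer form a chain under inclusion.
This chain is strictly increasing or strictly decreasing along the corresponding order.
\item The \emph{equality pairs} are $\{l,l+1\}$ with $1\le l<r$.
Their matrix is the identity matrix or its complement.
\item Between any other two layers, and between distinct vertices of one layer, adjacency is constant.
\end{itemize}
View the rows of these matrices as sets.
An order pair of $H(Y)$ has three distinct nested rows, which no submatrix of an equality pair or of a constant matrix has.
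An equality pair of $H(Y)$ has two incomparable rows, which no submatrix of an order pair or of a constant matrix has.
Hence $\lambda$ maps order pairs to order pairs, and equality pairs to equality pairs.

Let $\{l,l+1\}$ be an equality pair. There are constants $\alpha,\alpha'\in\{0,1\}$ such that
\[
[y=z]+\alpha\;\equiv\;[f_l(y)=f_{l+1}(z)]+\alpha' \pmod 2 \qquad\text{for all } y,z\in Y,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise.
For fixed $y$, each bracket is $1$ for at most one $z$.
Since $|Y|\ge3$, both brackets vanish for some $z$, and so $\alpha=\alpha'$.
Taking $z=y$ now gives $f_l=f_{l+1}$.
Thus $f_1=\dots=f_r$; call this map $f$.

The neighborhoods of the vertices $(1,y)$ in layer $0$ are strictly monotone along $\le_1$.
They correspond to the restrictions, to the image of layer $0$, of the neighborhoods of the vertices $(\lambda(1),f(y))$.
The latter neighborhoods are monotone along the order of $Z$ to which the pair $\{\lambda(0),\lambda(1)\}$ belongs.
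So $f$ carries $\le_1$ to one of the two orders of $Z$, or to its reverse.
Using layers $r$ and $r+1$, we get the same for $\le_2$.

If the same order of $Z$ occurred both times, then $G(Y)$ would be complete or edgeless.
So both orders of $Z$ occur, and $f$ embeds $G(Y)$ or its complement in $G(Z)$.
\end{proof}

Star and clique crossings contain long cycles.
For these, low degree allows us to recover the perturbation directly.

\begin{lemma}\label{lem:cycles}
Let $F$ be a symmetric $0/1$ matrix indexed by $K$, with pairwise distinct rows.
Let $X$ and $X'$ be graphs of maximum degree at most $2$, colored by $K$, and suppose that every color occurs more than $5|K|$ times in $X$.
Then every embedding of $X\oplus F$ in $X'\oplus F$ is an embedding of $X$ in $X'$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the embedding, and let $c,c'$ be the colorings.
For each $d\in K$, choose a set $P_d$ of six vertices of color $d$ whose images have a common color $\sigma(d)$.

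Fix $u\in V(X)$.
At most five vertices $v$ satisfy $v=u$, or $uv\in E(X)$, or $\varphi(u)\varphi(v)\in E(X')$.
So some $v\in P_d$ satisfies none of these conditions.
Comparing the adjacency of $u,v$ with that of their images in the perturbed graphs, we obtain
\begin{equation}\label{eq:rows}
F(c(u),d)=F\big(c'(\varphi(u)),\sigma(d)\big)\qquad\text{for all } d\in K.
\end{equation}
For $u\in P_{d'}$ this reads $F(d',d)=F(\sigma(d'),\sigma(d))$.
As the rows of $F$ are distinct, $\sigma$ is injective, and hence bijective.
Now \eqref{eq:rows} shows, for every $u$, that the rows of $\sigma(c(u))$ and $c'(\varphi(u))$ are equal.
Therefore $c'(\varphi(u))=\sigma(c(u))$.
It follows that a pair of vertices is switched in $X$ exactly when its image is switched in $X'$, which proves the lemma.
\end{proof}

\section{Monadic dependence}\label{sec:dep}

We can now prove the conjecture of Dumas and Lopez.

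\begin{theorem}\label{thm:dep}
Every hereditary class of graphs that is well-quasi-ordered by induced subgraphs is monadically dependent.
\end{theorem}
\begin{proof}
Let $\C$ be hereditary and not monadically dependent. We find an infinite antichain in~$\C$.

For a fixed $r$, there are only finitely many kinds of crossings and matrices $F$.
Moreover, a flipped crossing contains those of smaller order with the same kind and matrix, and a comparability grid contains the smaller ones.
By Theorem~\ref{thm:patterns}, $\C$ therefore contains either all comparability grids, or the $r$-crossings of all orders of one fixed kind, flipped by one fixed matrix $F$.

\emph{Comparability grids.}
Given a permutation $Z$ of size $n$, map the element of ranks $i$ and $j$ to $(i,n+1-j)$.
This embeds $G(Z)$ in the grid of order $n$.
So $\C$ contains all the trees $D_n$, and these form an antichain by Lemma~\ref{lem:trees}.

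\emph{Half-graph crossings.}
With $s$ as in Lemma~\ref{lem:expose}, the class $\C$ contains $H(Y_n^s)$ for all $n\ge7$.
Suppose that $H(Y_n^s)$ embeds in $H(Y_m^s)$.
By Lemma~\ref{lem:expose}, the graph $D_n$ or its complement embeds in $G(Y_m^s)$.
Both are prime, so by Lemma~\ref{lem:lex}(b) one of them embeds in $D_m$.
Lemma~\ref{lem:trees} gives $n=m$. Hence the graphs $H(Y_n^s)$ form an infinite antichain.

\emph{Star and clique crossings.}
In the unflipped crossing of order $n\ge2$, take the paths with indices $(i,i)$ and $(i,i+1)$ for $i\in[n]$, counting modulo $n$.
In a star crossing, these paths and all the vertices $a_i,b_j$ induce a cycle of length $2n(r+1)$.
In a clique crossing, the paths alone induce a cycle of length $2nr$.
Call this cycle $X_n$.
The set of layers met by $X_n$ does not depend on $n$, and $X_n$ has at least $n$ vertices in each of them.

Restrict $F$ to these layers, and then identify layers with equal rows.
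As $F$ is symmetric, the result is a well-defined symmetric matrix $F'$ with distinct rows and at most $r+2$ colors.
The perturbed cycles are unchanged, so $X_n\oplus F'\in\C$.
By Lemma~\ref{lem:cycles}, for $n>5(r+2)$ an embedding of $X_n\oplus F'$ in $X_m\oplus F'$ is an embedding of the cycle $X_n$ in the cycle $X_m$.
This forces $n=m$, and we again have an infinite antichain.
\end{proof}

\begin{corollary}\label{cor:dep}
Let $\C$ be a hereditary wqo class of graphs.
\\a) For every FO sentence $\phi$ and every $\varepsilon>0$, one can decide whether an $n$-vertex graph of $\C$ satisfies $\phi$ in time $O_{\C,\phi,\varepsilon}(n^{3+\varepsilon})$.
\\b) The speed of $\C$ is at most $2^{n^{1+o(1)}}$.
\end{corollary}
\begin{proof}
Statement (a) holds for every monadically dependent class~\cite{DMT26}.
Every such class also has an adjacency labeling scheme with $n^{o(1)}$ bits per vertex~\cite{DMMPT}.
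A graph on $[n]$ is determined by its $n$ labels, which gives (b).
\end{proof}

For hereditary classes of circle graphs or of interval graphs, monadic dependence is equivalent to bounded twin-width~\cite{HP,tww8}.
In those settings, wqo thus implies bounded twin-width.
The next section shows that this fails in general.

\section{Unbounded twin-width}\label{sec:example}

Our example is a one-way infinite path whose vertices carry letters.
All vertices with the same letter are made into a clique.

\begin{definition}\label{def:W}
Let $m_0,m_1,\dots$ be positive integers.
Take pairwise disjoint alphabets $A_0,B_0,A_1,B_1,\dots$ with $|A_j|=|B_j|=m_j$.
List the pairs of $A_j\times B_j$ as $(a^j_t,b^j_t)$ for $0\le t<m_j^2$, and extend the list periodically to all $t\ge0$.
Put
\[
p_0=3,\qquad p_{j+1}=3m_j^2p_j,
\]
so that $3^{j+1}$ divides $p_j$.
The \emph{level} of a positive integer $x$ is the largest $j$ such that $3^j$ divides $x$.
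If $x$ has level $j$ and $t=\lfloor x/p_j\rfloor$, then the \emph{letter} of $x$ is
\[
w(x)=\begin{cases}a^j_t&\text{if } x/3^j\equiv1\pmod 3,\\ b^j_t&\text{if } x/3^j\equiv2\pmod 3.\end{cases}
\]
The infinite graph $W$ has the positive integers as vertices.
Distinct vertices $x,y$ are adjacent if $|x-y|=1$ or $w(x)=w(y)$.
The class $\W$ consists of all graphs isomorphic to finite induced subgraphs of $W$.
\end{definition}

Consecutive integers have distinct letters: either their levels differ, or their letters lie in $A_0$ and $B_0$, respectively.
Furthermore,
\begin{equation}\label{eq:period}
w(x+p_j)=w(x)\qquad\text{whenever $x$ has level less than $j$.}
\end{equation}
Indeed, if $x$ has level $i<j$, then $p_j$ is divisible by both $3^{i+1}$ and $m_i^2p_i$.

A \emph{run} of a finite set $X\subseteq V(W)$ is a maximal set of consecutive integers in $X$.
We treat long runs and short runs separately.

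\begin{lemma}\label{lem:long}
For every $G\in\W$ there is $\ell$ such that $G$ embeds in $W[X]$ whenever $X$ has a run with more than $\ell$ elements.
\end{lemma}
\begin{proof}
The graph $G$ embeds in the subgraph of $W$ induced by some interval $[N]$. Choose $j$ with $3^j>N$.
Every element of $[N]$ has level less than $j$.
By \eqref{eq:period}, translation by a nonnegative multiple of $p_j$ preserves its letter, and hence is an embedding of this subgraph.
Any $p_j+N$ consecutive positive integers contain such a translate of $[N]$.
\end{proof}

\begin{lemma}\label{lem:short}
For every $\ell$, the graphs $W[X]$ such that all runs of $X$ have at most $\ell$ elements are wqo and have bounded twin-width.
\end{lemma}
\begin{proof}
Choose $j$ with $3^j\ge\ell$.
Call a letter \emph{low} if it lies in $A_i\cup B_i$ for some $i<j$, and \emph{high} otherwise.
There are finitely many low letters.
High letters occur only at multiples of $3^j$, so each run has at most one element with a high letter.

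The \emph{shape} of a run is its word of letters, with the high letter, if any, replaced by $*$.
The set $T$ of possible shapes is finite.
Let $u_X\in\N^T$ count the runs of $X$ without a high letter, by shape.
For each high letter $h$ occurring in $X$, let $u_{X,h}\in\N^T$ count the runs containing $h$.
We describe $X$ by the vector $u_X$ together with the finite sequence of the vectors $u_{X,h}$, in any order.

By Theorem~\ref{thm:higman}, these descriptions are wqo.
So every infinite sequence of such sets contains a set $X$ and a later set $X'$ with the following property.
We have $u_X\le u_{X'}$, and there is an injection $g$ from the high letters of $X$ to those of $X'$ such that $u_{X,h}\le u_{X',g(h)}$ for all $h$.
We can then translate the runs of $X$ onto distinct runs of $X'$ of the same shapes, sending runs that contain $h$ to runs that contain $g(h)$.
Two elements are consecutive exactly when their images are.
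They have equal letters exactly when their images do.
Hence $W[X]$ embeds in $W[X']$.

For twin-width, take the paths formed by the runs.
Add one new vertex for each high letter, adjacent to the elements carrying that letter.
At most one edge leaves each run, so this graph is a forest.
Mark the new vertices, and color the elements having low letters by these letters.
Two elements of $X$ are adjacent in $W$ exactly when they are adjacent in the forest, or have the same low letter, or have a common marked neighbor.
This describes an FO transduction depending only on $\ell$ and $W$, so Theorem~\ref{thm:tww}(a) applies.
\end{proof}

Neither lemma restricts the numbers $m_j$.
We use this freedom to make $\W$ large.

\begin{lemma}\label{lem:count}
For every $j\ge0$ there is $N_j$, independent of the sequence $m_0,m_1,\dots$, with the following property.
If $N_j\le n\le m_j$ and $L=3^j+1$, then $\W$ has at least $n!\cdot n^{n/(3L)}$ graphs with vertex set $[n]$.
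\end{lemma}
\begin{proof}
For $t\ge0$, define the \emph{block}
\[
Q_t=\{tp_j+3^j,\ tp_j+3^j+1,\ \dots,\ tp_j+2\cdot3^j\}.
\]
We number its elements by the \emph{positions} $1,\dots,L$.
As $3^{j+1}$ divides $p_j$, the first and last elements have level $j$ and carry the letters $a^j_t$ and $b^j_t$.
The other elements have smaller levels, so by \eqref{eq:period} their letters depend only on their positions.
Elements of distinct blocks are never consecutive integers.
We note two consequences.
\begin{enumerate}
\item[(i)] Two elements of consecutive positions never have equal letters. So they are adjacent exactly when they lie in the same block.
\item[(ii)] Two distinct elements of position $1$, or of position $L$, are adjacent exactly when they have equal letters.
\end{enumerate}

Put $q=\lfloor n/L\rfloor$ and $k=\lceil q/4\rceil$.
We may assume $q\ge16$, and then $k\le q\le k^2$.
Since $k\le m_j$, we can fix $k$-element sets $A\subseteq A_j$ and $B\subseteq B_j$.
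Let $R$ consist of the first $n-qL$ elements of the block $Q_{m_j^2}$.
For a $q$-element set $E\subseteq A\times B$, let $X_E$ be the union of $R$ and of the blocks $Q_t$ with $0\le t<m_j^2$ and $(a^j_t,b^j_t)\in E$.
Then $|X_E|=n$.

Each pair $(E,\beta)$, where $\beta:[n]\to X_E$ is a bijection, defines a graph on $[n]$ isomorphic to $W[X_E]$.
There are $\binom{k^2}{q}\,n!$ such pairs.
We bound the number of pairs that define a given graph.

First record, for each vertex $v$, the position of $\beta(v)$ and whether $\beta(v)\in R$.
There are at most $(2L)^n$ possible records.
The record determines $\beta$ on $\beta^{-1}(R)$.
By (i), the record and the graph determine the partition of the other vertices into blocks.
Among these other vertices, by (ii), those of position $1$ fall into at most $k$ known classes of equal letters, and so do those of position $L$.
Record the letter of each class, in one of at most $k^{2k}$ ways.
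We now know the pair $(a^j_t,b^j_t)$ of each block, and therefore its index $t$.
This determines both $E$ and $\beta$.

The number of graphs on $[n]$ in $\W$, divided by $n!$, is thus at least
\[
\frac{\binom{k^2}{q}}{(2L)^n\,k^{2k}}\;\ge\;\frac{(q/16)^q}{(2L)^n\,q^{q/2+2}}.
\]
Here we used $\binom{k^2}{q}\ge(k^2/q)^q$ and $2k\le q/2+2$.
For fixed $L$, the logarithm of the right-hand side is $\frac{n}{2L}\log n-O_L(n)$.
This exceeds $\frac n{3L}\log n$ once $n$ is large in terms of $L$.
\end{proof}

\begin{theorem}\label{thm:example}
Let $\omega:\N\to\mathbb R_{>0}$ tend to infinity.
There is a countable graph whose finite induced subgraphs form a class $\W$ with the following properties:
\begin{enumerate}
\item[a)] $\W$ is well-quasi-ordered by induced subgraphs,
\item[b)] for all large $n$, the speed of $\W$ is at least $n!\cdot n^{n/\omega(n)}$, and its profile is at least $n^{n/\omega(n)}$,
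\item[c)] the profile of $\W$ is not bounded by any exponential function,
\item[d)] $\W$ has unbounded twin-width, while each of its proper hereditary subclasses has bounded twin-width.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose integers $0<n_0<n_1<\cdots$ such that $n_j\ge N_j$, and $\omega(n)\ge3(3^j+1)$ for all $n\ge n_j$.
This is possible because the numbers $N_j$ do not depend on the alphabets.
Apply Definition~\ref{def:W} with $m_j=n_{j+1}$.

For (a), consider an infinite sequence $W[X_1],W[X_2],\dots$ of graphs of $\W$.
If the sets $X_i$ have runs of unbounded size, then $W[X_1]$ embeds in a later graph by Lemma~\ref{lem:long}.
Otherwise, Lemma~\ref{lem:short} applies.

For (b), let $n\ge n_0$ and take $j$ with $n_j\le n<n_{j+1}$.
By Lemma~\ref{lem:count}, the speed is at least $n!\cdot n^{n/(3(3^j+1))}\ge n!\cdot n^{n/\omega(n)}$.
Dividing by $n!$ gives the bound on the profile.

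For (c), we may assume from the start that $\omega(n)=o(\log n)$, since decreasing $\omega$ only strengthens (b).
Then $n^{n/\omega(n)}$ outgrows every exponential function.

For the same reason, the speed is not bounded by $n!\,c^n$ for any $c$.
So $\W$ has unbounded twin-width by Theorem~\ref{thm:tww}(b).
Finally, a proper hereditary subclass omits some $G\in\W$.
By Lemma~\ref{lem:long}, its members have the form $W[X]$ with runs of bounded size.
Its twin-width is then bounded by Lemma~\ref{lem:short}, which completes (d).
\end{proof}

\section{Conclusions}\label{sec:concl}

Hereditary wqo classes are always monadically dependent, and so FO model checking is tractable on them.
They need not have bounded twin-width or an exponential profile.
The class $\W$ also contrasts with the permutation graphs, which form another minimal hereditary class of unbounded twin-width~\cite{tww1}.
FO model checking is hard on permutation graphs, whereas it is tractable on $\W$ by Corollary~\ref{cor:dep}.

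Our results leave a gap in the growth rates.
A wqo class can have profile $n^{n/\omega(n)}$ for arbitrarily slowly growing $\omega$, while the upper bound we prove is $2^{n^{1+o(1)}}$.
Is the profile of every hereditary wqo class of graphs at most $n^{o(n)}$?
By Theorem~\ref{thm:example}, this bound would be the best possible.
We do not even know whether the speed is always $n^{O(n)}$.

Another direction is to extend Theorem~\ref{thm:dep} to relational structures of higher arity.
Our proof relies on the explicit list of obstructions in Theorem~\ref{thm:patterns}, so this would require either a similar list or an argument that avoids one.

\end{document}
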